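\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\FB}{\textnormal{FB}}
\newcommand{\EFF}{\textnormal{EFF}}
\newcommand{\QL}{\textnormal{QL}}
\newcommand{\STD}{\textnormal{STD}}
\newcommand{\SEC}{\textnormal{SEC}}
\newcommand{\DET}{\textnormal{DET}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\title{How Good Are Scoring Auctions?\\ Procurement with Multidimensional Private Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

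\begin{abstract}
A scoring auction collects price--quality bids and ranks them by a single number. This format is optimal in the classical model with one private cost parameter. With several parameters, its performance has been evaluated numerically in small examples, but no general guarantee was known. We determine its worst-case performance, up to constant factors, for i.i.d.\ suppliers with arbitrary finitely supported distributions of affine costs. Our main result is that a first-score auction with a non-quasilinear scoring rule and a secret reserve has an equilibrium that earns at least $1/3.15$ of the optimal profit $\OPT$. Both features are needed. If the reserve is public or the rule is quasilinear, the worst-case loss is a factor $\Theta(\sqrt K)$, where $K$ is the number of types. The loss is unbounded even with one quality attribute and independent fixed and marginal costs. We also show that quasilinear auctions always earn at least $\OPT^2/(8\,\FB)$, where $\FB$ is the first-best surplus, and that this bound is tight up to a constant.
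\end{abstract}

\tableofcontents

\section{Introduction}

A buyer who procures a road or a software system cares about quality as well as price. The usual way to organize competition in this case is a \emph{scoring auction}: the buyer announces a rule that maps each price--quality offer to a score, and the highest score wins. Che~\cite{Che93} gave the format its theoretical foundation. When each supplier has one private cost parameter, and under standard regularity conditions, a \emph{quasilinear} rule of the form $\phi(q)-p$ implements the buyer's optimal mechanism.

Suppliers, however, typically differ in several ways, for instance in their fixed cost and in their marginal cost of quality. Asker and Cantillon~\cite{AC08} showed that quasilinear auctions remain tractable in this case, because bidding depends on the type only through a scalar \emph{pseudotype}. The buyer's profit still depends on the whole type, and these auctions need not be optimal. Asker and Cantillon~\cite{AC10} asked how much is lost. They solved for the optimal mechanism when each of the two cost parameters takes two values, and found numerically that scoring auctions capture much of the gain over the efficient auction. To our knowledge, no guarantee is known for general type distributions, with either quasilinear or more general rules. This leaves the following question:
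\begin{quote}
When private information is multidimensional, can a buyer who ranks bids by a single score obtain a constant fraction of the optimal profit?
\end{quote}

We answer this question for a buyer with a concave value for a quality vector $q$, who faces $N\ge 2$ suppliers. Each supplier privately knows a fixed cost and a vector of marginal costs. Types are i.i.d.\ across suppliers and take $K$ values, and the coordinates of a type may be correlated in any way. The buyer may leave the contract unawarded. Our benchmark $\OPT$ is the profit of the best randomized Bayesian mechanism.

\subsection{Our Contributions}

The answer depends on two design choices: whether the rule is quasilinear, and whether the reserve score is public or is drawn secretly from a known distribution. A non-quasilinear rule alone gives no constant guarantee, and neither does a secret reserve alone. Together they do.

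\paragraph{Secret reserve: a constant approximation}
For every instance we construct an anonymous first-score auction with a secret reserve, and a symmetric equilibrium of it, with profit at least $\OPT/3.15$ (Theorem~\ref{thm:secret}). The supremum profit $\SEC$ of this format also satisfies
\[
\sqrt{\SEC}\ \ge\ \sqrt{\OPT}-\sqrt{\EFF},
\]
where $\EFF$ is the profit of the efficient auction. Hence the format is nearly optimal whenever quasilinear auctions do very badly. The rule that we use is a ratio. It compares the margin that a bid would leave to each type with a target utility for that type, and scores the bid by the largest of these ratios.

The difficulty is that the buyer does not control the winning probabilities. If many bids have similar scores, competition forces their winning probabilities apart, and this destroys the incentives of the optimal mechanism. We treat score levels as a resource of limited capacity and let a competitive market allocate them to types. We then prove that the capacity constraint costs at most $\EFF$ in surplus.

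\paragraph{Quasilinear rules: a square-root law}
Suppose that some mechanism gives profit $\Pi>0$ to the buyer and total rent $R$ to the suppliers. We show that quasilinear auctions with a public reserve guarantee $\Pi^2/(6\Pi+8R)$ in dominant strategies (Theorem~\ref{thm:ql}). Their profit $\QL$ therefore satisfies
\[
\QL\ \ge\ \frac{\OPT^2}{8\,\FB},
\]
where $\FB$ is the first-best surplus. So these auctions can do badly only if the optimal mechanism itself leaves almost all of the surplus to the suppliers. In particular, $\OPT\le\sqrt{8K}\cdot\QL$.

\paragraph{Matching lower bounds}
Our lower bounds hold for every $N\ge2$ and in every equilibrium. They cover all scoring rules with a public reserve, and all quasilinear rules with a secret reserve. The factor $\sqrt K$ is tight (Proposition~\ref{prop:sqrtK}). With one attribute and independent, regular fixed and marginal costs, the loss is still unbounded and the square-root law is still tight (Theorem~\ref{thm:tree}). These are worst-case instances, in which few suppliers can serve the buyer profitably. We do not determine the best constants in any of our bounds.

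\subsection{Related Work}

The optimality result of Che~\cite{Che93} was extended to correlated costs by Branco~\cite{Bra97} and to several attributes by Nishimura~\cite{Nis15}, in both cases with scalar types. Zheng~\cite{Zhe00} identifies a class of multidimensional environments in which ranking by a score is optimal. The closest work to ours is that of Asker and Cantillon~\cite{AC08,AC10} described above. Non-quasilinear rules are studied in~\cite{HNT13,Das14,Fef24}, which concern equilibrium behavior and comparisons between formats. Belloni, Lopomo and Wang~\cite{BLW10} propose the exclusive buyer mechanism, a selling analogue of the quasilinear second-score auction. They and Kushnir and Michelson~\cite{KM22} test by simulation whether it is close to optimal.

For a single agent with correlated values, lotteries can beat deterministic prices by an unbounded factor~\cite{BCKW10,HN19}. Our lower bounds use two ideas from these papers: types at widely separated scales, and layers of options with slightly different probabilities. We add the sharp rates, independent cost parameters, and the extension to arbitrary scoring rules with competing suppliers.

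If the format is unrestricted, an optimal auction can be described by virtual values or internal priorities computed from reported types~\cite{CDW12,KSTZ22,Yin26}, and it can be approximated by offering lotteries sequentially~\cite{Ala14}. In those mechanisms the designer chooses the winning probabilities and the payments separately. In a first-score auction the winner executes its own bid, and the only randomization apart from tie-breaking is one common reserve.

Our proofs use several known techniques. We use Border's inequality~\cite{Bor91}, and we price winning probabilities by a convex cost as in~\cite{KSTZ22}. We restore incentives through the prices of an assignment problem~\cite{HKM11,BH11}, combined with a proportional discount~\cite{BBHM08,DW12}. Lemma~\ref{lem:competition} is a threshold argument in the style of~\cite{SC84}. Bollini, Castiglioni and Marchesi~\cite{BCM26} use two devices in contract design that also appear here: averaging the winner's terms so that they depend only on its own report, and giving rent through a large payment made with small probability.

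\section{Preliminaries}

We first describe the procurement problem and the auction formats. We then reduce general mechanisms to menus for one supplier.

\subsection{Procurement Setting}

The set of qualities $Q\subseteq\R^d$ is nonempty, compact and convex, and the buyer's value $v:Q\to\R$ is concave and continuous. There are $N\ge2$ suppliers, and we write $n\coloneqq N-1$. Each has a private type drawn independently from a set $\Theta$ of size $K$, where $\theta$ has probability $\mu_\theta>0$. Type $\theta$ has cost $c_\theta(q)=f_\theta+\langle b_\theta,q\rangle$.\footnote{Taking $Q$ to be a simplex covers arbitrary costs over finitely many designs, provided that a contract may specify a lottery over designs.} At most one supplier wins. If it supplies $q$ at price $p$, it obtains $p-c_\theta(q)$ and the buyer obtains the \emph{profit} $v(q)-p$. All parties are risk neutral, and a supplier can abstain and obtain zero.

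Let $s_\theta(q)\coloneqq v(q)-c_\theta(q)$ and $w_\theta\coloneqq[\max_q s_\theta(q)]_+$, where $[r]_+\coloneqq\max\{r,0\}$. We denote by $\FB$ and $\EFF$ the expectations of the largest and the second largest of $w_{\theta_1},\dots,w_{\theta_N}$. We denote by $\OPT$ the largest expected profit of a Bayesian incentive-compatible (BIC) and interim individually rational (IR) mechanism. Such a mechanism may use lotteries and transfers to losers.

\subsection{Scoring Auctions}

A \emph{scoring rule} is a Borel function $S:Q\times\R\to\R\cup\{-\infty\}$ that is nonincreasing in the price. The buyer announces $S$ and a distribution $\Gamma$, from which a real \emph{reserve} is drawn independently of the types and hidden until bidding ends. The reserve is \emph{public} if $\Gamma$ is a point mass. Each supplier bids a pair $(q,p)$ or abstains. The highest score wins if it is at least the reserve, and ties are broken uniformly.

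In a \emph{first-score} auction the winner executes its bid. In a \emph{second-score} auction it chooses any pair whose score is at least the reserve and all rival scores.

A rule is \emph{quasilinear} if $S(q,p)=\phi(q)-p$, where $\phi$ is upper semicontinuous and not identically $-\infty$. In a quasilinear second-score auction it is a dominant strategy to bid a score equal to the pseudotype $k_\theta\coloneqq\max_q(\phi(q)-c_\theta(q))$~\cite{AC08}. The efficient auction has $\phi=v$ and reserve $0$, and it earns $\EFF$.

We compare $\OPT$ with the suprema of the expected profit over three classes.
\begin{itemize}
\item $\QL$: quasilinear second-score auctions with a public reserve, under the dominant strategies above.
\item $\STD$: first- and second-score auctions in which the reserve is public \emph{or} the rule is quasilinear, under any (mixed) Bayes--Nash equilibrium.
\item $\SEC$: first-score auctions with any rule and any $\Gamma$, under a symmetric (mixed) Bayes--Nash equilibrium.
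\end{itemize}
Clearly $\EFF\le\QL\le\STD\le\OPT$ and $\SEC\le\OPT$.

We also have $\SEC\ge\EFF$. Indeed, the first-score auction with $\phi=v$ and reserve $0$ is a first-price auction with values $w_\theta$, and it has the following standard equilibrium. Let $\widehat w$ be the quantile function of $w_\theta$, and let each supplier draw a uniform quantile $z$ consistent with its type. It abstains if $\widehat w(z)=0$. Otherwise it offers an efficient quality with score $z^{-n}\int_0^z \widehat w(\xi)\,d(\xi^n)$. The expected highest score is $\EFF$.

\subsection{Menus}

\begin{definition}
A \emph{menu} assigns to each type $\theta$ an option $(x_\theta,q_\theta,t_\theta)\in[0,1]\times Q\times\R$ such that
\begin{equation}\label{eq:ic}
u_\theta\coloneqq x_\theta s_\theta(q_\theta)-t_\theta\ \ge\ \max\{0,\ x_o s_\theta(q_o)-t_o\}\qquad\text{for all types }\theta,o.
\end{equation}
It is \emph{deterministic} if every $x_\theta$ is $0$ or $1$. It is \emph{feasible} if some symmetric allocation rule selects at most one supplier and gives each type $\theta$ the interim winning probability $x_\theta$.
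\end{definition}

Under option $o$, the supplier wins with probability $x_o$, supplies $q_o$, and is paid $x_ov(q_o)-t_o$ in expectation. The buyer's profit is thus $t_o$. When $x_o>0$ we call $m_o\coloneqq t_o/x_o$ the \emph{markup}. The profit and the rent of a menu are $\Pi\coloneqq N\,\E[t_\theta]$ and $R\coloneqq N\,\E[u_\theta]$. The following lemma is proved in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:menu}
\textnormal{(i)} Fix a mechanism, the strategies of all suppliers but one, and a best response for each type of the remaining supplier. There is a menu in which $x_\theta$ and $u_\theta$ are the winning probability and the utility of type $\theta$, and $t_\theta$ is at least the buyer's expected profit from this supplier given $\theta$.

\textnormal{(ii)} Every BIC and IR mechanism yields a feasible menu with the same rent and at least the same profit. Moreover, $\OPT$ is the maximum of $\Pi$ over feasible menus.
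\end{lemma}

Suppose that each supplier's type is generated as $\theta(\tau)$ from a uniform label $\tau\in[0,1]$. Every feasible menu satisfies Border's inequality~\cite{Bor91}:
\begin{equation}\label{eq:border}
N\int_A x_{\theta(\tau)}\,d\tau\ \le\ 1-(1-|A|)^N\qquad\text{for all measurable }A\subseteq[0,1].
\end{equation}
The left-hand side is the probability that the winner's label lies in $A$, and the right-hand side is the probability that some label does.

\section{A Near-Optimal Auction with a Secret Reserve}\label{sec:secret}

We turn an optimal menu into a first-score auction in two steps. We first assign types to winning probabilities in a way that competition can sustain. We then use the dual prices of this assignment to define the scoring rule and the bids. The starting point is the following fact, proved in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:nonneg}
In every optimal feasible menu, $t_\theta\ge0$ for all $\theta$.
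\end{lemma}

Throughout this section we fix an optimal feasible menu, with rent $R$. All its markups are nonnegative, and $t_\theta=u_\theta=0$ whenever $x_\theta=0$.

\subsection{Assigning types to positions}

A bid that beats a fraction $z$ of the competing bids wins with probability $z^n$. We call $z\in[0,1]$ a \emph{position}, and we give the positions unit capacity per unit length. Let $\zeta_o\coloneqq x_o^{1/n}$. We allow option $o$ to be used at any position up to $\zeta_o$.

\begin{definition}
An \emph{assignment} $y$ consists of measurable functions $y_{\theta,o}:[0,1]\to\R_+$, one for each type $\theta$ and each option $o$ with $x_o>0$, such that
\begin{align}
&y_{\theta,o}(z)=0\ \text{ if } z>\zeta_o,\qquad \sum_{\theta,o}y_{\theta,o}(z)\le1 &&\text{for all } z,\label{eq:pointwise}\\
&M_\theta(y)\coloneqq\sum_o\int_0^1 y_{\theta,o}(z)\,dz\le\mu_\theta &&\text{for all }\theta.\label{eq:mass}
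\end{align}
\end{definition}

The surplus and the total markup of an assignment are
\[
W(y)\coloneqq N\sum_{\theta,o}\int_0^1 y_{\theta,o}(z)\,z^n s_\theta(q_o)\,dz,\qquad
T(y)\coloneqq N\sum_{\theta,o}\int_0^1 y_{\theta,o}(z)\,z^n m_o\,dz.
\]
For $\lambda\in(0,1]$, let $Z(\lambda)\coloneqq\max_y\,(W(y)-\lambda T(y))$. The maximum exists because the assignments form a convex weak$^*$-compact subset of $L^\infty$. By Equation~\eqref{eq:ic}, for $z\le\zeta_o$ we have $z^n(s_\theta(q_o)-m_o)\le (z^n/x_o)\,u_\theta\le u_\theta$. Therefore
\begin{equation}\label{eq:Z1}
Z(1)\le R.
\end{equation}

Without the capacity constraint, each type could take its own option at position $\zeta_\theta$, for a value of $R+(1-\lambda)\OPT$. The next lemma bounds the cost of the constraint.

\begin{lemma}\label{lem:rounding}
For every $\lambda\in(0,1]$, it holds that $Z(\lambda)\ge R+(1-\lambda)\OPT-\EFF$.
\end{lemma}
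\begin{proof}
Order the types by nonincreasing $w_\theta$, and split $[0,1]$ into consecutive intervals $I_\theta$ of lengths $\mu_\theta$ in this order. For $\tau\in I_\theta$, write $x(\tau)$, $\zeta(\tau)$ and $w(\tau)$ for $x_\theta$, $\zeta_\theta$ and $w_\theta$.

Process the types in the same order. Type $\theta$ takes the rightmost subset $B_\theta\subseteq(-\infty,\zeta_\theta]$ of measure $\mu_\theta$ that is not yet taken. Let $\tau\mapsto z(\tau)$ be the decreasing measure-preserving map from $I_\theta$ to $B_\theta$. Up to a null set, every point between $z(\tau)$ and $\zeta(\tau)$ is the image of a label smaller than $\tau$. Hence $\zeta(\tau)-\tau\le z(\tau)\le\zeta(\tau)$. Setting $\tilde x(\tau)\coloneqq[z(\tau)]_+^n$, we have
\[
[\zeta(\tau)-\tau]_+^n\ \le\ \tilde x(\tau)\ \le\ x(\tau).
\]

Let $y_{\theta,\theta}$ be the indicator of $B_\theta\cap[0,1]$, and let all other $y_{\theta,o}$ be zero. This is an assignment. For $x_\theta>0$ we have $x_\theta(s_\theta(q_\theta)-\lambda m_\theta)=u_\theta+(1-\lambda)t_\theta$, and $s_\theta(q_\theta)-\lambda m_\theta\le w_\theta$ since $m_\theta\ge0$. It follows that
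\begin{equation}\label{eq:loss}
W(y)-\lambda T(y)\ \ge\ R+(1-\lambda)\OPT-N\int_0^1 w(\tau)\,(x(\tau)-\tilde x(\tau))\,d\tau.
\end{equation}

We claim that, for every $a\in[0,1]$ and $b\coloneqq1-a$,
\begin{equation}\label{eq:two}
N\int_0^a(x-\tilde x)\,d\tau\ \le\ 1-b^N-Nab^n.
\end{equation}
For $b=0$ this follows from Equation~\eqref{eq:border}. Suppose that $b>0$, and for $\tau\in(0,a]$ let $\omega\coloneqq b/(b+\tau)$. By convexity of $r\mapsto r^n$,
\[
x\ \le\ \big([\zeta-\tau]_++\tau\big)^n\ \le\ \frac{[\zeta-\tau]_+^n}{\omega^{n-1}}+\frac{\tau^n}{(1-\omega)^{n-1}}.
\]
Multiplying by $\omega^{n-1}$ gives $\omega^{n-1}x\le\tilde x+\tau b^{n-1}$, that is,
\[
x-\tilde x\ \le\ (1-\omega^{n-1})\,x+\tau b^{n-1}.
\]
For each $\tau_0\in[0,a]$, Equation~\eqref{eq:border} gives $\int_{\tau_0}^a x\,d\tau\le\int_{\tau_0}^a(b+\tau)^n\,d\tau$. The weight $1-\omega^{n-1}$ is nonnegative and nondecreasing in $\tau$, so it is a nonnegative mixture of indicators of such intervals. Consequently,
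\begin{align*}
\int_0^a(x-\tilde x)\,d\tau
&\le\int_0^a\Big((1-\omega^{n-1})(b+\tau)^n+\tau b^{n-1}\Big)d\tau\\
&=\int_0^a\big((b+\tau)^n-b^n\big)\,d\tau=\frac{1-b^N}{N}-ab^n,
\end{align*}
which proves Equation~\eqref{eq:two}.

For each $\xi\ge0$, the set $\{\tau:w(\tau)>\xi\}$ is an initial interval of $[0,1]$. If $a$ is its length, the right-hand side of Equation~\eqref{eq:two} is the probability that at least two suppliers have $w_\theta>\xi$. Integrating over $\xi$ shows that the term subtracted in Equation~\eqref{eq:loss} is at most $\EFF$.
\end{proof}

\subsection{Building the auction}

We now implement an almost optimal assignment. The construction needs every type to have strictly positive utility. To ensure this, we add a fallback bid that has a high price and wins very rarely. Below, the constants in $O(\delta)$ do not depend on $\delta$.

\begin{lemma}\label{lem:implement}
For all $\lambda,\delta\in(0,1)$ there is an assignment $y$ with $W(y)-\lambda T(y)\ge Z(\lambda)-O(\delta)$, and a first-score auction with a symmetric equilibrium whose profit is at least $\lambda T(y)-O(\delta)$.
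\end{lemma}
\begin{proof}
Fix any $q_0\in Q$ and define
\[
x_0\coloneqq\frac{\delta^n}{N},\qquad p_0\coloneqq\max_\theta c_\theta(q_0)+\frac{\delta}{x_0},\qquad e_\theta\coloneqq x_0\,(p_0-c_\theta(q_0)).
\]
Then $e_\theta\ge\delta$ and $e_\theta=O(\delta)$. Let $y$ maximize $W-\lambda T-N\sum_\theta e_\theta M_\theta$ among the assignments that vanish on $[0,\delta]$. The restriction and the extra term each change the optimal value by $O(\delta)$, so $W(y)-\lambda T(y)\ge Z(\lambda)-O(\delta)$.

\paragraph{Prices}
The finitely many constraints~\eqref{eq:mass} hold strictly at the zero assignment, so they admit Lagrange multipliers. Thus there are numbers $U_\theta\ge e_\theta>0$, with $U_\theta=e_\theta$ whenever $M_\theta(y)<\mu_\theta$, such that $y$ maximizes
\[
\sum_{\theta,o}\int_\delta^1y_{\theta,o}(z)\,\big(z^n(s_\theta(q_o)-\lambda m_o)-U_\theta\big)\,dz
\]
subject only to the pointwise constraints~\eqref{eq:pointwise}. For $z\in(\delta,1]$, let $\pi(z)$ be the maximum of $0$ and the quantities $z^n(s_\theta(q_o)-\lambda m_o)-U_\theta$, over all $\theta$ and all $o$ with $\zeta_o\ge z$. After changing $y$ on a null set, for $z\le\zeta_o$ we have
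\begin{equation}\label{eq:dual}
z^n(s_\theta(q_o)-\lambda m_o)-\pi(z)\le U_\theta,\qquad\text{with equality if } y_{\theta,o}(z)>0.
\end{equation}

\paragraph{Bids}
Type $\theta$ draws a pair $(o,z)$ with density $y_{\theta,o}(z)/\mu_\theta$ and bids
\[
\big(q_o,\ \ v(q_o)-\lambda m_o-\pi(z)/z^n\big).
\]
With the remaining probability it submits the fallback bid $(q_0,p_0)$.

\paragraph{Scoring rule}
Define
\[
\rho(q,p)\coloneqq\left(\max\left\{1,\ \max_\theta\frac{p-c_\theta(q)}{U_\theta}\right\}\right)^{-1}.
\]
This is the largest $\sigma\in[0,1]$ such that $\sigma\,(p-c_\theta(q))\le U_\theta$ for all $\theta$. By Equation~\eqref{eq:dual}, a bid drawn at position $z$ satisfies all these inequalities with $\sigma=z^n$. The inequality of the type that submits it is tight and has $U_\theta>0$, so the bid has $\rho=z^n$. Some type uses the fallback bid, because $\sum_\theta M_\theta(y)\le1-\delta$, and the same argument shows that this bid has $\rho=x_0$. The scoring rule rounds small values of $\rho$ down:
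\[
S\coloneqq\begin{cases}\rho&\text{if }\rho>\delta^n,\\ x_0&\text{if }x_0\le\rho\le\delta^n,\\ 0&\text{if }\rho<x_0.\end{cases}
\]
It is nonincreasing in the price, and $S\le\rho$.

\paragraph{Reserve}
For $z\in[\delta,1]$, a supplier's score is at most $z^n$ with probability
\[
F(z)\coloneqq1-\sum_{\theta,o}\int_z^1y_{\theta,o}(\xi)\,d\xi.
\]
By Equation~\eqref{eq:pointwise}, $F$ is $1$-Lipschitz and $F(z)\ge z$. For $z'>z$ we thus have $F(z')\le F(z)+z'-z\le F(z)\,z'/z$. So $z/F(z)$ is nondecreasing, and it equals $1$ at $z=1$. The following is therefore a distribution function on $[0,1]$:
\[
\Gamma(\sigma)\coloneqq\begin{cases}0&\text{if }\sigma<x_0,\\ (\delta/F(\delta))^n&\text{if }x_0\le\sigma\le\delta^n,\\ (z/F(z))^n&\text{if }\sigma=z^n\text{ with } z\in(\delta,1].\end{cases}
\]

\paragraph{Equilibrium}
Against the strategies above, every bid wins with probability equal to its score. A score $z^n>\delta^n$ ties with probability zero, and wins with probability $\Gamma(z^n)F(z)^n=z^n$. The score $x_0$ wins only in an $N$-way tie, hence with probability $\Gamma(x_0)F(\delta)^n/N=x_0$. The score $0$ is always below the reserve.

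A bid $(q,p)$ therefore gives type $\theta$ the utility $S(q,p)\,(p-c_\theta(q))$. This is at most $U_\theta$, since $S\le\rho$ and $U_\theta>0$. Every bid that $\theta$ uses gives exactly $U_\theta$, and abstaining gives zero. Hence the strategies form an equilibrium. Its profit is
\[
N\sum_{\theta,o}\int_\delta^1y_{\theta,o}(z)\,\big(\lambda z^nm_o+\pi(z)\big)\,dz+NF(\delta)\,x_0\,(v(q_0)-p_0).
\]
Since $\pi\ge0$ and $x_0(v(q_0)-p_0)=O(\delta)$, this is at least $\lambda T(y)-O(\delta)$.
\end{proof}

When marginal costs are nonnegative, the rule $S$ is also nondecreasing in every attribute. It remains to choose the discount $\lambda$.

\begin{theorem}\label{thm:secret}
For every instance and every $\lambda\in(0,1)$,
\begin{equation}\label{eq:main}
\SEC\cdot\ln(1/\lambda)\ \ge\ (1-\lambda)\,\OPT-\EFF.
\end{equation}
In particular, $\sqrt{\SEC}\ge\sqrt{\OPT}-\sqrt{\EFF}$, and some first-score auction with a secret reserve has a symmetric equilibrium with profit at least $\OPT/3.15$.
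\end{theorem}
\begin{proof}
Let $0<\lambda<\lambda'\le1$, and take $y$ from Lemma~\ref{lem:implement}. Then
\[
Z(\lambda')\ge W(y)-\lambda'T(y)\ge Z(\lambda)-(\lambda'-\lambda)\,T(y)-O(\delta),
\]
and $\lambda T(y)\le\SEC+O(\delta)$. Letting $\delta\to0$ gives $Z(\lambda)-Z(\lambda')\le\SEC\cdot(\lambda'-\lambda)/\lambda$. Summing over finer and finer partitions of $[\lambda,1]$, we obtain $Z(\lambda)-Z(1)\le\SEC\cdot\ln(1/\lambda)$. Equation~\eqref{eq:main} now follows from Lemma~\ref{lem:rounding} and Equation~\eqref{eq:Z1}.

Taking $\lambda=1/3$ and using $\EFF\le\SEC$, we get $\OPT\le\frac32(1+\ln3)\,\SEC$. Since $\frac32(1+\ln 3)<3.15$, some auction earns at least $\OPT/3.15$.

Finally, $\ln(1/\lambda)\le(1-\lambda)/\lambda$, so Equation~\eqref{eq:main} implies $\SEC\ge\lambda\,\OPT-\frac{\lambda}{1-\lambda}\EFF$. For $\OPT>0$, the supremum of the right-hand side over $\lambda$ is $(\sqrt{\OPT}-\sqrt{\EFF})^2$, approached as $1-\lambda\to\sqrt{\EFF/\OPT}$.
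\end{proof}

\section{Price of Quasilinearity}\label{sec:ql}

We now bound the loss of quasilinear auctions. The first step removes competition from the problem. Consider a finite list of pairs $(q,h)$, each consisting of a quality and a markup. A supplier facing the list picks a pair that maximizes $s_\theta(q)-h$ if this maximum is nonnegative, and declines otherwise.

\begin{lemma}\label{lem:competition}
Let $\bar h>\QL$, and suppose that all markups in the list are at least $\bar h$. Let $h_\theta$ be the markup picked by type $\theta$, with $h_\theta\coloneqq\bar h$ if it declines. Then $N\,\E[h_\theta-\bar h]\le\QL$.
\end{lemma}
\begin{proof}
For a listed quality $q$, let $\phi(q)$ be $v(q)$ minus the smallest markup listed with $q$. Let $\phi\coloneqq-\infty$ elsewhere. Run the second-score auction with reserve $0$. A type meets the reserve exactly when it does not decline; let $a$ be the probability of this event. If type $\theta$ wins, the buyer obtains $h_\theta$ plus a nonnegative score. So the buyer obtains at least $\bar h$ whenever somebody meets the reserve, and at least $h_\theta$ when only one supplier does. Therefore
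\[
\QL\ \ge\ \big(1-(1-a)^N\big)\,\bar h+(1-a)^{N}\cdot N\,\E[h_\theta-\bar h].
\]
The right-hand side is a convex combination and $\bar h>\QL$, so the claim follows.
\end{proof}

The list that we use keeps the options whose winning probability exceeds a threshold, and offers them for sure at a discount. A type whose own probability is just above the threshold gains little from any other option, and so it still pays a large markup.

\begin{theorem}\label{thm:ql}
If some BIC and IR mechanism has profit $\Pi>0$ and rent $R$, then
\[
\QL\ \ge\ \frac{\Pi^2}{6\Pi+8R}.
\]
In particular, $\OPT^2\le8\cdot\QL\cdot\FB$.
\end{theorem}
\begin{proof}
The bound is increasing in $\Pi$, so by Lemma~\ref{lem:menu} we may start from a feasible menu. We may assume that $\Pi>\QL$. Fix $\bar h\in(\QL,\Pi)$. Let $A$ be the set of types with $x_\theta>0$ and $m_\theta>\bar h$, and put $g_\theta\coloneqq m_\theta-\bar h$ for $\theta\in A$. Types outside $A$ have $t_\theta\le\bar hx_\theta$, and $N\,\E[x_\theta]\le1$. Hence
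\[
G\coloneqq N\sum_{\theta\in A}\mu_\theta x_\theta g_\theta\ \ge\ \Pi-\bar h.
\]

For $z\in(0,1]$, consider the list $\{(q_o,\ \bar h+g_o/2): o\in A,\ x_o\ge z\}$. Let $\theta\in A$ satisfy $x_\theta\ge z$. Its own pair gives it $u_\theta/x_\theta+g_\theta/2>0$, so it picks the pair of some $o$. By Equation~\eqref{eq:ic},
\[
\frac{u_\theta}{x_\theta}+\frac{g_\theta}{2}\ \le\ s_\theta(q_o)-m_o+\frac{g_o}{2}\ \le\ \frac{u_\theta}{z}+\frac{g_o}{2}.
\]
It follows that
\[
h_\theta-\bar h=\frac{g_o}{2}\ \ge\ \left[\frac{g_\theta}{2}+\frac{u_\theta}{x_\theta}-\frac{u_\theta}{z}\right]_+.
\]
The expression in brackets is concave in $z$. It equals $g_\theta/2$ at $z=x_\theta$, and it is nonnegative for $z>z_\theta\coloneqq 2u_\theta x_\theta/(x_\theta g_\theta+2u_\theta)$. Its integral over $(z_\theta,x_\theta]$ is thus at least
\[
(x_\theta-z_\theta)\,\frac{g_\theta}{4}=\frac{(x_\theta g_\theta)^2}{4(x_\theta g_\theta+2u_\theta)}.
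\]
We integrate Lemma~\ref{lem:competition} over $z\in(0,1]$ and apply the Cauchy--Schwarz inequality:
\[
\QL\ \ge\ N\sum_{\theta\in A}\mu_\theta\frac{(x_\theta g_\theta)^2}{4(x_\theta g_\theta+2u_\theta)}\ \ge\ \frac{G^2}{4(G+2R)}\ \ge\ \frac{(\Pi-\bar h)^2}{4(\Pi-\bar h+2R)}.
\]
Letting $\bar h\downarrow\QL$ gives $(\Pi-\QL)^2\le4\,\QL\,(\Pi-\QL+2R)$, which implies $\Pi^2\le\QL\,(6\Pi+8R)$. The last claim holds because $\Pi+R\le\FB$ for every mechanism.
\end{proof}

\begin{corollary}\label{cor:K}
Let $H$ be the ratio between the largest and the smallest positive value of $w_\theta$. Then
\[
\OPT\le\sqrt{8\min\{K,\ 1+\ln H\}}\cdot\QL.
\]
\end{corollary}
\begin{proof}
Let $X\coloneqq\max_iw_{\theta_i}$. The auction with $\phi=v$ and reserve $\xi>0$ shows that $\xi\Pr[X\ge\xi]\le\QL$. Summing $\xi\Pr[X=\xi]$ over the values of $X$ gives $\FB\le K\cdot\QL$. Integrating $\Pr[X\ge\xi]$ gives $\FB\le(1+\ln H)\,\QL$. The claim follows from Theorem~\ref{thm:ql}.
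\end{proof}

\section{Public Reserves and Quasilinear Rules}\label{sec:lower}

We finally show that the bounds of Section~\ref{sec:ql} are tight, even for the larger class that defines $\STD$. In particular, Theorem~\ref{thm:secret} fails without either of its two features.

\subsection{Reducing to deterministic menus}

Call a type \emph{unfit} if $s_\theta(q)\le-1$ for all $q$. Let $C$ be a finite set of \emph{core} types with weights $\nu_\theta>0$. The \emph{value} of a menu on $C$ is $\sum_{\theta\in C}\nu_\theta t_\theta$. Let $\DET$ be the largest value of a deterministic menu on $C$.

\begin{lemma}\label{lem:dilute}
Consider a sequence of instances with the same $N$, $Q$, $v$ and $\Theta\supseteq C$. Suppose that $\mu_\theta=\kappa\nu_\theta$ for $\theta\in C$, where $\kappa\to0$, and that every other type is unfit or has probability $o(\kappa)$. Let $L$ be the value of a menu on $C$ in which all $t_\theta$ are positive. Then
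\[
\frac{\FB}{N\kappa}\le\sum_{\theta\in C}\nu_\theta w_\theta+o(1),\qquad
\frac{\OPT}{N\kappa}\ge L-o(1),\qquad
\frac{\STD}{N\kappa}\le\DET+o(1).
\]
\end{lemma}
\begin{proof}
The first bound follows from $\FB\le N\,\E[w_\theta]$. For the second, approach the suppliers one at a time until the contract is awarded, and let each pick an option of the given menu or decline. Unfit types decline, so each supplier is reached with probability $1-O(\kappa)$. Core types take their own options, and no option gives the buyer negative profit.

For the third bound, fix an auction and an equilibrium with nonnegative profit, and fix one supplier. For each of its types, choose a pure best response that gives the buyer at least as much expected profit from this supplier as the type's equilibrium strategy does. We bound this profit by $\kappa(\DET+o(1))$, uniformly over auctions. In any menu, unfit types have $t_\theta\le0$, and the other types outside $C$ contribute at most $o(\kappa)$. Moreover, the restriction of a menu to $C$ is a menu on $C$.

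\paragraph{Public reserve}
Let $\alpha$ be the probability that some bid meets the reserve, in which case the contract is awarded. Let $\eta=O(\kappa)$ be the probability that some supplier is not unfit. The expected surplus is nonnegative, since the profit and the rents are. Hence
\[
0\le\eta\max_\theta w_\theta-(\alpha-\eta),
\]
and so $\alpha=O(\kappa)$. Every bid that meets the reserve wins with probability at least $1-\alpha$. The menu of Lemma~\ref{lem:menu}(i) therefore has $x_\theta\in\{0\}\cup[1-O(\kappa),1]$ for all $\theta$. The menus on $C$ with nonnegative value form a compact set. So the largest value of a menu with this property tends to $\DET$ as $\kappa\to0$.

\paragraph{Quasilinear rule}
Let $x_\theta$ be the winning probability of type $\theta$. Let $g_\theta$ be the expected score of the contract that it executes, counting zero when it loses. A winner that best responds supplies a maximizer of $\phi-c_\theta$. Thus its utility is $x_\theta k_\theta-g_\theta$. For a suitable maximizer $q_\theta$, the buyer's profit from it is at most $x_\theta\,(v-\phi)(q_\theta)+g_\theta$.

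Type $\theta$ can obtain $x_ok_\theta-g_o$ by bidding the score of type $o$. Hence $k_\theta<k_o$ implies $x_\theta\le x_o$, and we can number the types $1,\dots,K$ so that both $k_j$ and $x_j$ are nondecreasing. With $x_0=g_0=0$, we have $g_j-g_{j-1}\le k_j(x_j-x_{j-1})$. The profit from this supplier is therefore at most
\[
\sum_{j=1}^K(x_j-x_{j-1})\sum_{l\ge j}\mu_l\,\big((v-\phi)(q_l)+k_j\big).
\]
For fixed $j$, give each type $l\ge j$ the option $(1,\ q_l,\ (v-\phi)(q_l)+k_j)$, and give the other types an option with $x=t=0$. Any of the former options yields type $l$ at most $k_l-k_j$, with equality for its own. So this is a deterministic menu, and each inner sum is at most $\kappa(\DET+o(1))$. The coefficients $x_j-x_{j-1}$ are nonnegative and sum to at most one, which concludes the proof.
\end{proof}

\subsection{A tight bound in the number of types}

\begin{proposition}\label{prop:sqrtK}
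For all integers $N,\ell\ge2$ there is an instance with $K=\ell^2+1$ and $H\le2^{\ell^2}$ such that $\OPT>(\ell/7)\cdot\STD$.
\end{proposition}
\begin{proof}
Let $\epsilon\coloneqq1/\ell$, let $Q$ be the simplex with vertices $\mathbf e_1,\dots,\mathbf e_\ell$, and let $v\equiv2^{\ell^2}$. The core types are $k=0,\dots,\ell^2-1$. Write $k=i\ell+j-1$, with \emph{block} $i\in\{0,\dots,\ell-1\}$ and \emph{design} $j\in\{1,\dots,\ell\}$. Set
\[
s_k(q)\coloneqq2^k\,(1-\epsilon+\epsilon\langle \mathbf e_j,q\rangle),\qquad\nu_k\coloneqq2^{-k}.
\]
The costs $v-s_k$ are affine and nonnegative. One unfit type receives the remaining probability.

\paragraph{Randomized menu}
Let $x_k\coloneqq(1-\epsilon)^{\ell-1-i}$, $q_k\coloneqq \mathbf e_j$ and $t_k\coloneqq\epsilon x_k2^k$, so that $u_k=(1-\epsilon)x_k2^k$. An option $o<k$ either has the same block and a different design, or has $x_o\le(1-\epsilon)x_k$. In both cases it gives type $k$ at most $u_k$. An option $o=k+r$ with $r\ge1$ gives at most $x_o2^k(1-\epsilon2^r)$. This is at most $u_k$, because $x_o\le x_k(1-\epsilon)^{-r}$ and $1-\epsilon2^r\le1-(r+1)\epsilon\le(1-\epsilon)^{r+1}$. So this is a menu, and its value is
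\[
L=\sum_{i=0}^{\ell-1}(1-\epsilon)^{\ell-1-i}=\ell\,\big(1-(1-\epsilon)^\ell\big)\ge(1-1/e)\,\ell.
\]

\paragraph{Deterministic menus}
Types with $x_k=0$ have $t_k\le0$. Call the other types \emph{active}. Put $g_k\coloneqq1$ for the smallest active type. For every other active type $k$, with design $j$, put
\[
g_k\coloneqq\epsilon\Big[\langle \mathbf e_j,q_k\rangle-\max_{o<k\text{ active}}\langle \mathbf e_j,q_o\rangle\Big]_+.
\]
Equation~\eqref{eq:ic}, applied to the maximizing $o$, gives $t_k\le t_o+2^kg_k$. The smallest active type has $t_k\le2^k$. By induction, $t_k\le\sum_{o\le k\text{ active}}2^og_o$, so the value of the menu is at most $2\sum_kg_k$.

For a fixed design $j$, the brackets are distinct increments of a running maximum in $[0,1]$, so they sum to at most one. Hence $\sum_kg_k\le1+\ell\epsilon=2$ and $\DET\le4$. Since $(1-1/e)/4>1/7$, Lemma~\ref{lem:dilute} proves the claim for small $\kappa$.
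\end{proof}

Together with Corollary~\ref{cor:K}, this shows that the worst-case ratio of $\OPT$ to either $\QL$ or $\STD$ is $\Theta(\sqrt K)$. In terms of the range of the surplus, it is $\Theta(\sqrt{\log H})$.

\subsection{Independent fixed and marginal costs}

We now turn to the cost structure of~\cite{AC10}, with one attribute, a fixed cost and a marginal cost. A distribution on costs $\gamma_1<\gamma_2<\cdots$ is \emph{regular} if the virtual costs $\gamma_j+(\gamma_j-\gamma_{j-1})\Pr[\gamma<\gamma_j]/\Pr[\gamma=\gamma_j]$ are increasing.

We place the core types on a binary tree. Each type can imitate its descendants. Under a deterministic menu this limits the total value to a constant. Lotteries do better, because they can make nearby descendants slightly less likely to win.

\begin{theorem}\label{thm:tree}
For all integers $N,\ell\ge2$ there is an instance with $d=1$ and an increasing concave quadratic $v$, in which the fixed and the marginal cost are nonnegative, independent and regular, and
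\[
\OPT>\frac{\ell^2}{5}\cdot\STD,\qquad\STD\le\frac{8\,\OPT^2}{\FB}.
\]
\end{theorem}
\begin{proof}
Let $\epsilon\coloneqq\ell^{-2}$, $\beta\coloneqq\epsilon/10$ and $D\coloneqq\ell^4$. The core types are the binary strings of length less than $D$, viewed as the nodes of a tree. We write $k$ for the length of the string $\theta$ under consideration, and $\#\theta$ for its number of zeros. Define \emph{centers} by $a_{\varnothing}\coloneqq0$ and
\[
a_{\theta0}\coloneqq a_\theta+\beta^{k+1},\qquad a_{\theta1}\coloneqq a_\theta+\beta^k/\ell.
\]
Each step from depth $i$ is at most $\beta^i/2$, so all centers in the subtree of $\theta$ lie in $[a_\theta,a_\theta+\beta^k]$. Applying this to the two children gives
\begin{equation}\label{eq:centers}
a_o-a_\theta\in\begin{cases}[\beta^{k+1},\ 2\beta^{k+1}]&\text{for $o$ in the subtree of }\theta0,\\ [\beta^k/\ell,\ \beta^k/\ell+\beta^{k+1}]&\text{for $o$ in the subtree of }\theta1.\end{cases}
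\end{equation}
The two intervals are more than $\beta^{k+1}$ apart. In particular, the centers are distinct points of $[0,1]$. Let $\Lambda\ge1$ be the reciprocal of the smallest distance between two centers. Set $Q\coloneqq[0,\Lambda+2]$ and
\[
v(q)\coloneqq2(\Lambda+2)q-q^2,\qquad f_\theta\coloneqq(\Lambda+a_\theta)^2-\beta^{2k},\qquad b_\theta\coloneqq4-2a_\theta.
\]
Then $s_\theta(q)=\beta^{2k}-(q-\Lambda-a_\theta)^2$.

Let $P_\theta\coloneqq\epsilon^{\#\theta}(1-\epsilon)^{k-\#\theta}$ and $\nu_\theta\coloneqq P_\theta\beta^{-2k}$. Here $P_\theta$ is the probability that a random path from the root visits $\theta$, when each step appends $0$ with probability $\epsilon$. So $P$ sums to one on each level, and to at most one on each antichain. In particular, $\sum_\theta\nu_\theta w_\theta=D$.

\paragraph{Randomized menu}
Let $x_\theta\coloneqq(1-\epsilon)^{\#\theta}$, $q_\theta\coloneqq\Lambda+a_\theta$ and $t_\theta\coloneqq\epsilon x_\theta\beta^{2k}$, so that $u_\theta=(1-\epsilon)x_\theta\beta^{2k}$. No other option $o$ gives type $\theta$ more than $u_\theta$:
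\begin{itemize}
\item If $o$ is in the subtree of $\theta0$, then $x_o\le(1-\epsilon)x_\theta$.
\item If $o$ is in the subtree of $\theta1$, then $x_o\le x_\theta$, and $s_\theta(q_o)\le(1-\epsilon)\beta^{2k}$ by Equation~\eqref{eq:centers}.
\item If $o$ is an ancestor of length $i<k$, then its markup $\epsilon\beta^{2i}$ exceeds $\beta^{2k}$.
\item Otherwise the two strings branch at a node of length $i<k$. Then $|a_o-a_\theta|>\beta^{i+1}\ge\beta^k$, and so $s_\theta(q_o)<0$.
\end{itemize}
The value of this menu is
\[
L=\epsilon\sum_\theta P_\theta(1-\epsilon)^{\#\theta}=\epsilon\sum_{k=0}^{D-1}(1-\epsilon^2)^k=\frac{1-(1-\epsilon^2)^D}{\epsilon}\ge(1-1/e)\,\ell^2.
\]

\paragraph{Deterministic menus}
Call $\theta$ \emph{paying} if $t_\theta>0$. A paying type has $x_\theta=1$, $t_\theta\le\beta^{2k}$ and $|q_\theta-\Lambda-a_\theta|\le\beta^k$. If $\theta$ and a proper descendant $o$ are both paying, then Equation~\eqref{eq:ic} gives
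\[
t_\theta\le t_o+s_\theta(q_\theta)-s_\theta(q_o)\le\beta^{2k+2}+\big(a_o-a_\theta+\beta^{k+1}\big)^2.
\]
We split the paying types into three groups and use Equation~\eqref{eq:centers}.
\begin{enumerate}
\item Types with no paying proper descendant form an antichain and have $\nu_\theta t_\theta\le P_\theta$. They contribute at most $1$.
\item Types with a paying node in the subtree of $\theta0$ have $t_\theta\le10\beta^{2k+2}$. They contribute at most $10\beta^2D=0.1$.
\item Each remaining type has a paying node in the subtree of $\theta1$ and none in the subtree of $\theta0$. Then $t_\theta\le\beta^{2k}\big(\beta^2+(1/\ell+2\beta)^2\big)\le2\epsilon\beta^{2k}$, so $\nu_\theta t_\theta\le2P_{\theta0}$. The nodes $\theta0$ arising in this way form an antichain, because their parents are paying and their subtrees contain no paying node. This group contributes at most $2$.
\end{enumerate}
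Therefore $\DET\le3.1$.

\paragraph{Making the costs independent}
Number the core types $1,\dots,J$ by increasing center. Then $b_j$ is decreasing, and $f_j$ is increasing by the choice of $\Lambda$. For a small $\delta>0$, draw the fixed cost $f_j$ with probability proportional to $\nu_j\delta^{J-j}$. Independently, draw the marginal cost $b_l$ with probability proportional to $\delta^l$. In each marginal, every cost is only $O(\delta)$ times as likely as the next larger one. So the virtual costs converge to the costs as $\delta\to0$, and both marginals are regular for small $\delta$.

The pair $(f_j,b_l)$ has probability $\kappa\nu_j\delta^{l-j}$, where
\[
\kappa\coloneqq\frac{\delta^J}{\big(\sum_j\nu_j\delta^{J-j}\big)\big(\sum_l\delta^l\big)}\le\frac{\delta^{J-1}}{\nu_J}\longrightarrow0.
\]
The pairs with $l=j$ are the core types, and those with $l>j$ have probability $o(\kappa)$. A pair with $l<j$ is unfit, since its largest surplus is at most
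\[
(\Lambda+a_l)^2-(\Lambda+a_j)^2+1\le-2\Lambda(a_j-a_l)+1\le-1.
\]
Lemma~\ref{lem:dilute} therefore applies. The two claims follow for small $\delta$, because $(1-1/e)/3.1>1/5$ and $3.1/(1-1/e)^2<8$.
\end{proof}

On these instances $\EFF\le\STD<5\,\OPT/\ell^2$. For $\ell\ge3$, Theorem~\ref{thm:secret} then gives $\SEC\ge(1-\sqrt5/\ell)^2\,\OPT$. As $\ell$ grows, each of the two features alone earns a vanishing fraction of the optimal profit, while together they earn almost all of it.

\appendix
\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:menu}]
(i) Under the best response of type $o$, let $x_o$ be the winning probability and $p_o$ the expected payment. Let $q_o\in Q$ be the expected quality conditional on winning, chosen arbitrarily if $x_o=0$. Put $t_o\coloneqq x_ov(q_o)-p_o$. Since costs are affine, type $\theta$ obtains $p_o-x_oc_\theta(q_o)=x_os_\theta(q_o)-t_o$ by imitating $o$. It obtains zero by abstaining. This gives Equation~\eqref{eq:ic}. Since $v$ is concave, the buyer's expected profit from this supplier given type $o$ is at most $t_o$.

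(ii) Permuting the suppliers uniformly at random makes a mechanism symmetric. It preserves BIC, IR, the profit and the rent, and part (i) then gives the required menu. Conversely, given a feasible menu, select the winner by the corresponding allocation rule, order quality $q_\theta$ from a winner who reports $\theta$, and pay $x_\theta v(q_\theta)-t_\theta$ to every supplier who reports $\theta$. This mechanism is BIC and IR, and it has profit $\Pi$. Finally, $t_\theta\le w_\theta$ in every menu, so the feasible menus with $\Pi\ge0$ form a nonempty compact set. Hence the maximum is attained.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nonneg}]
Let $(x,q,t)$ be an optimal feasible menu, and let $\mathcal X$ be the set of feasible vectors of interim winning probabilities. This set is convex, is downward closed in $\R_+^\Theta$, and has nonempty interior.

For $\xi\in\R_+^\Theta$, let $V(\xi)$ be the largest profit of a menu, feasible or not, whose winning probabilities are at most $\xi$. The function $V$ is finite and nondecreasing. It is also concave. Indeed, Equation~\eqref{eq:ic} is linear in $x_\theta$, $x_\theta q_\theta$ and the expected payment, and averaging these variables across two menus gives at least the average profit because $v$ is concave.

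The vector $x$ maximizes $V$ over $\mathcal X$, and $V(x)=\OPT$. The interior of $\mathcal X$ meets the interior of the domain of $V$. By the optimality condition for concave maximization~\cite[Theorem~27.4]{Roc70}, $V$ has a supergradient at $x$ whose linear functional is maximized over $\mathcal X$ at $x$. Write this supergradient as $(N\mu_\theta\gamma_\theta)_\theta$. Since $V$ is nondecreasing, $\gamma\ge0$.

The functional is the expected value of $\gamma$ at the winner's type. So the allocation rule that implements $x$ selects a supplier with the largest $\gamma$ whenever this largest value is positive. If $\gamma_\theta>\gamma_o$, it follows that
\[
x_\theta\ \ge\ \Pr[\text{every rival has }\gamma\le\gamma_o]\ \ge\ x_o.
\]
Define
\[
\psi(r)\coloneqq\int_0^r\max\big(\{0\}\cup\{\gamma_o:x_o\le r'\}\big)\,dr'.
\]
By the monotonicity just proved, the integrand is at most $\gamma_\theta$ for $r'<x_\theta$, and it is at least $\gamma_\theta$ for $r'\ge x_\theta$. Hence $\psi(r)-\psi(x_\theta)\ge\gamma_\theta(r-x_\theta)$ for all $r\in[0,1]$. Every menu $(x',q',t')$ then satisfies
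\[
N\,\E[t'_\theta]\le V(x')\le\OPT+N\,\E[\gamma_\theta(x'_\theta-x_\theta)]\le N\,\E[t_\theta]+N\,\E[\psi(x'_\theta)-\psi(x_\theta)].
\]
Thus $(x,q,t)$ maximizes $\E[t_\theta-\psi(x_\theta)]$ over all menus.

Suppose that $t_o<\psi(x_o)$ for some $o$. Delete all options with this property. Give each affected type its favorite among the remaining options and an option with $x=t=0$. The result is a menu with a strictly larger value of $\E[t_\theta-\psi(x_\theta)]$, a contradiction. We conclude that $t_\theta\ge\psi(x_\theta)\ge0$ for every $\theta$.
\end{proof}

\end{document}
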